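\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Dia}{\operatorname{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{Power-law bounds for greedy lattice animals at criticality}
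\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give i.i.d.\ real masses to the vertices of $\Z^d$, $d\ge2$, and let $G_n$ be the largest mass of a lattice animal in a box of side $n$. Depending on the sign of the greedy constant $N$, $G_n$ is known to be of order $n^d$ or at most of order $n$. In the critical case $N=0$, Hammond proved $G_n=o(n(\log n)^c)$ and suggested that the growth might be sublinear for some distributions. We prove that $G_n=O(n^{1-\eps})$ for some $\eps>0$ if and only if the positive part of the masses has a finite moment of some order $q>d$. This holds in every dimension and with an arbitrary negative tail. We deduce that critical animals have $O(n^{d-\eps})$ vertices, unless no mass is positive, and that the limit function in the law of large numbers is differentiable at the origin, with a H\"older estimate. For masses bounded below, we also show that the density of the optimal animal vanishes continuously at the transition.
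\end{abstract}

\section{Introduction}

\subsection{Context}

Fix $d\ge2$ and attach i.i.d.\ real \emph{masses} $\m(v)$ to the vertices of $\Z^d$. An \emph{animal} is a finite connected subset $\xi$ of the nearest-neighbor lattice, and $\m(\xi)$ is the sum of the masses of its vertices. Let $N_n$ be the largest mass of an animal with $n$ vertices that contains the origin. The study of $N_n$ for nonnegative masses began with Cox, Gandolfi, Griffin and Kesten \cite{CGGK,GK} in 1993--94. In 2002, Martin \cite{Mar} improved their law of large numbers: if the masses are nonnegative and
\begin{equation}\label{eq:martin}
\int_0^\infty \Pb(\m(0)>t)^{1/d}\,dt<\infty ,
\end{equation}
then $N_n/n$ converges almost surely to a constant $N$, and
\begin{equation}\label{eq:martinbound}
N\le C(d)\int_0^\infty \Pb(\m(0)>t)^{1/d}\,dt .
\end{equation}
Dembo, Gandolfi and Kesten \cite{DGK} proved that $N_n/n$ still converges almost surely to a finite constant $N$ when the masses have an arbitrary negative tail. (Condition \eqref{eq:martin} suffices for this, see the end of the introduction of \cite{Ham}.)

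The sign of $N$ governs a phase transition. Let $G_n$ be the largest mass of an animal included in $B_n=\{0,\dots,n-1\}^d$. By \cite{DGK}, $G_n=O(n)$ if $N<0$, whereas $G_n$ has order $n^d$ if $N>0$. The case $N=0$ was left aside there. In 2006, Hammond \cite[Theorems 1.2 and 1.4]{Ham} proved under \eqref{eq:martin} that $n^{-d}G_n$ converges almost surely to a constant, and that if $N=0$, then almost surely
\begin{equation}\label{eq:hammond}
G_n=o\big(n(\log n)^{c}\big)\quad\text{for all }c>\tfrac d{d-1}.
\end{equation}
To our knowledge this is still the best bound at criticality. Hammond noted that \eqref{eq:martin} alone allows no better power of $n$, and suggested that less extreme distributions might give sublinear growth. He also singled out the vanishing of the density of the optimal animal at $N=0$ as the counterpart of the statement $\theta(p_c)=0$ in percolation.

In 2024, Verges \cite{Ver} obtained a directional law of large numbers. For nonnegative masses, let $\mathrm A(x,\ell)$ be the largest mass of an animal with at most $\ell$ vertices that contains $0$ and $x$. Under \eqref{eq:martin}, Corollary 1.5 of \cite{Ver} provides an even, concave, nonnegative function $\A$ on the open unit ball of $\ell^1$, with $\A(0)=N$, such that for every $u$ in this ball and every compact $I\subseteq(|u|_1,1]$, almost surely,
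\begin{equation}\label{eq:verges}
\sup_{\ell\in I}\Big|\frac{\mathrm A(\lfloor Lu\rfloor,L\ell)}L-\ell\,\A\Big(\frac u\ell\Big)\Big|\xrightarrow[L\to\infty]{}0 .
\end{equation}
A cusp of $\A$ at the origin would mean that critical animals pay a linear price for covering distance.

We have two goals.
\begin{enumerate}
\item To characterize the distributions for which the critical growth of $G_n$ is polynomially sublinear. This is Theorem~\ref{thm:main}.
\item To show that the transition is continuous, as seen from the size of critical animals, from the function $\A$, and from the supercritical density. These are Theorems~\ref{thm:size}, \ref{thm:shape} and~\ref{thm:density}.
\end{enumerate}

\subsection{Framework}

We count the empty set as an animal, so that $G_n\ge0$. Two assumptions will be used.

\begin{Assumption}\label{ass:crit}
Condition \eqref{eq:martin} holds and $N=0$.
\end{Assumption}

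\begin{Assumption}\label{ass:mom}
There exists $q>d$ such that $\E[(\m(0)^+)^q]<\infty$.
\end{Assumption}

Assumption~\ref{ass:mom} implies \eqref{eq:martin}. Whenever it is in force, $q$ is fixed.

\paragraph{Size.} For $w\ge0$, let $V_n(w)$ be the largest cardinality of an animal $\xi\subseteq B_n$ with $\m(\xi)\ge-w$. An animal that realizes $G_n$ has at most $V_n(0)$ vertices.

\paragraph{The supercritical side.} For $\delta\ge0$, let $G_n^\delta$ be the analogue of $G_n$ for the masses $\m(v)+\delta$, and let $g(\delta)$ be the almost sure limit of $n^{-d}G_n^\delta$. The function $g$ is convex, and $g(0)=0$ under Assumption~\ref{ass:crit}. Any animal $\Gamma$ that realizes $G_n^\delta$ satisfies
\begin{equation}\label{eq:sandwich}
G_n^\delta-G_n\le\delta\,\#\Gamma\le G_n^{2\delta}-G_n^\delta .
\end{equation}
Under Assumption~\ref{ass:crit}, its density $n^{-d}\#\Gamma$ therefore lies asymptotically between $g(\delta)/\delta$ and $g(2\delta)/\delta$.

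\subsection{Main results}

\begin{Theorem}\label{thm:main}
Under Assumption~\ref{ass:crit}, the following are equivalent.
\begin{enumerate}[(i)]
\item Assumption~\ref{ass:mom} holds.
\item There exists $\eps>0$ such that almost surely, $G_n=O(n^{1-\eps})$.
\end{enumerate}
When they hold, $\eps$ may be chosen to depend only on $d$ and $q$, and $\E[G_n^2]^{1/2}\le Cn^{1-\eps}$ for all $n\ge1$.
\end{Theorem}

Nothing is required of the negative tail. The same is true in the next statement.

\begin{Theorem}\label{thm:size}
Suppose that Assumptions~\ref{ass:crit} and~\ref{ass:mom} hold and that $\Pb(\m(0)>0)>0$. There exists $\eps=\eps(d,q)>0$ such that almost surely,
\[
V_n(0)=O\big(n^{1+d/2-\eps}\big).
\]
In particular, in every dimension $d\ge2$, the animals realizing $G_n$ have $O(n^{d-\eps})$ vertices.
\end{Theorem}

The third result concerns the original model, with nonnegative masses.

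\begin{Theorem}\label{thm:shape}
Suppose that the masses are nonnegative and satisfy Assumption~\ref{ass:mom}. There exist $\eps=\eps(d,q)>0$ and $C<\infty$ such that for all $|u|_1<1$,
\[
0\le \A(0)-\A(u)\le C|u|^{1+\eps}.
\]
In particular $\A$ is differentiable at the origin.
\end{Theorem}

Finally, we approach the critical point from above.

\begin{Theorem}\label{thm:density}
Under the hypotheses of Theorem~\ref{thm:size}, suppose also that the masses are bounded below. There exist $c,C\in(0,\infty)$ such that $g(\delta)\ge c\delta^C$ for all $\delta\in(0,1]$, and
\[
\lim_{\delta\downarrow0}\frac{g(\delta)}\delta=0 .
\]
Thus the asymptotic density of the animals realizing $G_n^\delta$ tends to $0$ with $\delta$, no faster than a power of $\delta$.
\end{Theorem}

\subsection{Special cases}

\paragraph{Shifted masses.} Any law that satisfies Assumption~\ref{ass:mom} becomes critical once its constant $N$ is subtracted, and Theorem~\ref{thm:main} then applies. If the law is unbounded above, so does Theorem~\ref{thm:size}. Gaussian and exponential masses are examples.

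\paragraph{Two-valued masses.} The two examples discussed in \cite{Ham} have masses in $\{-\lambda,1\}$ and in $\{-1,\lambda\}$. Theorems~\ref{thm:main}, \ref{thm:size} and~\ref{thm:density} hold for all the parameters at which $N=0$.

\paragraph{Percolation.} The hypothesis $\Pb(\m(0)>0)>0$ cannot be dropped. Without it, the animals of nonnegative mass are the connected sets of vertices of mass $0$. If these percolate, then $N=0$ and the conclusions of Theorems~\ref{thm:size} and~\ref{thm:density} fail. Our results on size and density do not address critical Bernoulli percolation.

\subsection{Outline of the paper}

Section~\ref{sec:chains} contains the main estimate, Proposition~\ref{prop:chains}: at criticality, two points at distance $L$ can be linked at cost $O(L^{1-\eps})$. The proof is an induction on scales. Suppose that at smaller scales one can travel at price $\kappa$ per unit length. Whatever the value of $\kappa$, as long as single masses are negligible, criticality forces a box to contain, with probability bounded below, an animal that beats this price: either its mass is large, or it is long and nearly free. Steering through this animal costs only a second-order amount. So the price falls by a constant factor from one scale to the next.

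In Section~\ref{sec:critical} we prove Theorems~\ref{thm:main} and~\ref{thm:size}. If $G_n$ exceeded the cost of a connection, we could link the best animals of many boxes and contradict \eqref{eq:hammond}. The bound on the size then follows from a change of measure.

Section~\ref{sec:shape} uses the same connections to prove Theorem~\ref{thm:shape} and the lower bound in Theorem~\ref{thm:density}.

Section~\ref{sec:density} completes the proof of Theorem~\ref{thm:density}. For $d\ge3$ we cut a hypothetical dense critical animal into large pieces. A random perturbation of the masses shows that the pieces are thin. Being thin and dense, they come close to each other in many places, and a local modification shows that this is too costly.

\subsection{Related works and open questions}

\paragraph{Critical first-passage percolation.} For masses in $\{-1,0\}$, our connection cost is essentially a passage time. Kesten \cite[Theorem 6.1]{Kes} proved that the time constant vanishes exactly from the percolation threshold on, and Chayes \cite{Cha} bounded critical passage times by arbitrarily small powers of the distance. Proposition~\ref{prop:chains} is a counterpart for masses of both signs, where criticality results from a balance between gains and losses.

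\paragraph{Origin of the tools.} Lemma~\ref{lem:seed} adapts Kesten's block argument. Cutting spanning trees is classical in this subject \cite{CGGK,GK}, and confining animals to diamonds in order to concatenate them comes from \cite{Ver}. Collecting a gain at every scale by small detours is also the mechanism of the lower bounds of Ganguly, Ginsburg and Nam \cite{GGN} for heavy-tailed last-passage percolation. Lemmas~\ref{lem:size} and~\ref{lem:thin} rest on the Imry--Ma idea \cite{IM}, as used in \cite{CCFS,AW}. Lemma~\ref{lem:repulsion} is a modification argument in the spirit of \cite{AG,BK93}.

\paragraph{Integrability.} The exact condition for $N<\infty$ with nonnegative masses was recently found by Baslingker, Spivak and Vir\'ag \cite{BSV}. We do not use it. We do not know whether $G_n=o(n)$ almost surely for every critical law.

\paragraph{Exponents and paths.} Our exponent $\eps$ is very small and certainly not optimal, and we prove no polynomial lower bound on $G_n$ for light-tailed masses. The proofs use that an animal can be attached by any of its vertices, so they do not cover greedy paths. For tours through Poisson points, the question corresponding to Theorem~\ref{thm:density} was raised by Aldous and Krikun \cite{AK}.

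\subsection{Notations}\label{sec:notations}

We write $|\cdot|$ and $\dist$ for the Euclidean norm and distance, $\diam$ for the diameter in the norm $|\cdot|_\infty$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The constants $c,C\in(0,\infty)$ may depend on $d$, $q$ and the law of the masses, and may change from line to line. We put $\gamma=(1+d/q)/2$, so that $d/q<\gamma<1$.

\paragraph{Diamonds.} For distinct $x,y\in\R^d$, let $e=(y-x)/|y-x|$ and
\[
\Dia(x,y)=\big\{x+te+z:\ z\perp e,\ |z|<\min(t,|y-x|-t)\big\}.
\]
This open convex set has Euclidean diameter $|y-x|$. If $y-x$ makes an angle at most $\pi/4$ with a vector $e'$, then $\Dia(x,y)$ lies strictly between the hyperplanes orthogonal to $e'$ through $x$ and $y$. The diamonds of distinct edges of a grid $L\Z^d$ are disjoint. Indeed, on the diamond of an edge in direction $i$, the $i$-th coordinate is strictly the farthest from $L\Z$.

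\paragraph{Cutting.} Given a property of animals, we \emph{cut} an animal as follows. Choose a rooted spanning tree. As long as possible, pick a deepest vertex whose remaining subtree has the property, and remove this subtree. Each removed piece has the property, and consists of its top vertex together with at most $2d$ adjacent animals that do not have it. The leftover is either empty, or an animal that contains the root and does not have the property.

\paragraph{Classical inequalities.} We use the BK inequality for product measures \cite{BK85,AGH}, the Efron--Stein inequality, and the following bounds for independent variables $Y_i$ (see \cite[Chapter 15]{BLM}):
\begin{align}
\Big\|\sum Y_i\Big\|_q&\le C(q)\Big(\sum\|Y_i\|_q^2\Big)^{1/2}&&\text{if the $Y_i$ are centered,}\label{eq:MZ}\\
\Big\|\sum Y_i\Big\|_q&\le C(q)\Big(\sum\E Y_i+\Big(\sum\E Y_i^q\Big)^{1/q}\Big)&&\text{if the $Y_i$ are nonnegative.}\label{eq:Ros}
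\end{align}

\section{Cheap connections at criticality}\label{sec:chains}

Assumptions~\ref{ass:crit} and~\ref{ass:mom} are in force in this section. Since masses may be very negative, we first work with sequences of animals separated by gaps, which are charged at a deterministic rate $J\ge1$. The gaps are filled in later sections.

\begin{Definition}
Let $x,y\in\R^d$. A \emph{chain} from $x$ to $y$ is a sequence $(\xi_1,\dots,\xi_k)$, $k\ge0$, of pairwise disjoint animals, each with at least $J$ vertices. With $\xi_0=\{x\}$ and $\xi_{k+1}=\{y\}$, its \emph{cost} is
\[
J\sum_{i=0}^k\dist(\xi_i,\xi_{i+1})-\sum_{i=1}^k\m(\xi_i).
\]
For $x\ne y$, let $T^*(x,y)$ be the least cost of a chain from $x$ to $y$ whose animals lie in $\Dia(x,y)$, and let $T(x,y)=T^*(x,y)^+$.
\end{Definition}

These variables depend only on the masses in $\Dia(x,y)$, and the empty chain gives $T(x,y)\le J|x-y|$. By the triangle inequality, concatenating disjoint chains from $x$ to $z$ and from $z$ to $y$ gives a chain whose cost is at most the sum of the two costs.

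\begin{Proposition}\label{prop:chains}
There exist $\eps_0=\eps_0(d,q)\in(0,(1-\gamma)/2]$ and $C<\infty$ such that for all $J\ge1$ and all distinct $x,y\in\R^d$,
\[
\|T(x,y)\|_q\le CJ^2|x-y|^{1-\eps_0}.
\]
\end{Proposition}

We rely on two lemmas. The first provides a useful animal at every scale. The second inserts it in a chain. For a unit vector $e$, let $w_e(\xi)=\max_{u,v\in\xi}\ps{u-v}e$ be the width of $\xi$ in direction $e$.

\begin{Lemma}\label{lem:seed}
There exist $p_0=p_0(d)>0$ and $\rho_0$ such that the following holds for all integers $\rho\ge\rho_0$ and all $a\ge\rho^\gamma$. With probability at least $p_0$, the cube $[-2\rho,2\rho]^d$ contains an animal $\xi$ such that
\begin{equation}\label{eq:seed}
\m(\xi)\ge a,\qquad\text{or}\qquad \diam\xi\ge\rho\ \text{ and }\ \m(\xi)\ge-(2d+5)a .
\end{equation}
\end{Lemma}

\begin{Lemma}\label{lem:insert}
For every $\beta\in(0,1/100]$ there exists $\eps_1=\eps_1(\beta,d,q)\in(0,(1-\gamma)/2]$ with the following property. Let $0<\eps\le\eps_1$, $J\ge1$, $\kappa>0$, and $y=x+Le$ with $L>0$ and $|e|=1$. Assume that
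\begin{equation}\label{eq:IH}
\|T(u,v)\|_q\le\kappa L^\eps|u-v|^{1-\eps}\qquad\text{whenever }0<|u-v|\le L/2 .
\end{equation}
Let $\mathcal B$ be the closed ball with center $(x+y)/2$ and radius $\beta L$. Then there is a random variable $Z\ge0$ with $\|Z\|_q\le24\beta^2$ such that $T^*(x,y)\le\kappa L(1+Z)$ and, for every animal $\xi\subseteq\mathcal B$ with at least $J$ vertices,
\begin{equation}\label{eq:insert}
T^*(x,y)\le\kappa L(1+Z)-\m(\xi)-\kappa\,w_e(\xi).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
Let $\beta=\beta(d,q)$ be a small number, chosen below, and $\eps_0=\eps_1(\beta,d,q)$. Let $L_0=C_1J$, where $C_1\ge1$ is large and does not depend on $J$, and put $\Lambda=JL_0^{\eps_0}\le C_1J^2$. We show that $\|T(x,y)\|_q\le\Lambda|x-y|^{1-\eps_0}$.

For $|x-y|\le L_0$ this follows from $T(x,y)\le J|x-y|$. By induction on dyadic ranges of distances, it is enough to treat $y=x+Le$, with $L>L_0$ and $|e|=1$, assuming the bound for distances at most $L/2$. This assumption is \eqref{eq:IH} with $\eps=\eps_0$ and $\kappa=\Lambda L^{-\eps_0}$, and we must prove that $\|T(x,y)\|_q\le\kappa L$.

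Put
\[
\rho=\Big\lfloor\frac{\beta L}{3d}\Big\rfloor,\qquad a=\frac{\kappa\rho}{(2d+6)\sqrt d}.
\]
We have $\kappa\ge JL^{-\eps_0}$ and $1-\eps_0>\gamma$. So if $C_1$ is large, then $\rho\ge\max(J,\rho_0)$ and $a\ge J\rho^\gamma$. Moreover $a\ge c_1\beta\kappa L$ for some $c_1=c_1(d)\in(0,1)$, and $\mathcal B$ contains a lattice translate $Q$ of $[-2\rho,2\rho]^d$.

The probability that some mass in $Q$ exceeds $\rho^\gamma$ is at most $C\rho^{d-q\gamma}$, which is less than $p_0/2$ if $C_1$ is large. When no mass does, every animal in $Q$ that satisfies \eqref{eq:seed} has at least $J$ vertices. By Lemma~\ref{lem:seed}, $Q$ contains an animal with at least $J$ vertices satisfying \eqref{eq:seed} with probability at least $p_0/2$.

If $|z|_\infty\ge\rho$, some signed permutation of the coordinates maps $z$ to a vector $z'$ with $\ps{z'}e\ge\rho/\sqrt d$. Indeed, one can match the largest coordinates of $z$ and $e$ and make all the terms of the scalar product nonnegative. The law of the masses is invariant under the $2^dd!$ symmetries of $Q$, and $\kappa\rho/\sqrt d-(2d+5)a=a$. Hence the event
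\[
E=\big\{\text{there is an animal }\xi\subseteq\mathcal B\text{ with }\#\xi\ge J\text{ and }\m(\xi)+\kappa\,w_e(\xi)\ge a\big\}
\]
has probability at least $p_1=p_0/(2^{d+1}d!)$.

Lemma~\ref{lem:insert} now gives $T(x,y)\le\kappa L(1-c_1\beta\ind_E+Z)$. Since $\E[(1-c_1\beta\ind_E)^q]\le1-c_1\beta p_1$, we obtain
\[
\|T(x,y)\|_q\le\kappa L\Big(1-\frac{c_1p_1}q\,\beta+24\beta^2\Big).
\]
The choice $\beta=\min(1/100,\,c_1p_1/(24q))$ closes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
Let $p_0=(8\cdot5^d)^{-2}$ and suppose that the event in the lemma has probability $p<p_0$. We show that $N<0$ if $\rho$ is large. Write $\m(v)=\m'(v)+\m''(v)$, where $\m'(v)=\min(\m(v),a)$.

Let $\zeta$ be an animal containing $0$. Root it at $0$ and cut it, as in Section~\ref{sec:notations}, according to the property ``$\m'(\xi)\ge a$ or $\diam\xi\ge\rho$''. Let $k$ be the number of pieces, including the leftover if it is not empty. Every piece $\xi$ satisfies $\m'(\xi)\le(2d+1)a$ and lies within $|\cdot|_\infty$-distance $\rho$ of its top vertex $v$. In particular $k\ge\#\zeta/(2\rho+1)^d$. Give the piece the label $z=\lfloor v/\rho\rfloor$, and call it \emph{costly} if $\m'(\xi)<-(2d+5)a$.

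\emph{Truncated masses.} A piece that is neither costly nor the leftover satisfies \eqref{eq:seed} and lies in $\rho z+[-2\rho,2\rho]^d$. It is thus a witness for a translate of the event in the lemma, and different pieces are disjoint witnesses. The pieces form a rooted tree, in which the root has label $0$ and adjacent labels are at $|\cdot|_\infty$-distance at most $2$. There are at most $4^k5^{dk}$ such labeled trees with $k$ nodes, and each has $2^k$ sets of nodes. By the BK inequality, the probability that some $\zeta$ has $k$ pieces, fewer than $k/2$ of them costly, is at most $(8\cdot5^d)^kp^{k/2-1}$. This is summable in $k$. So almost surely, for all sufficiently large $\zeta$,
\[
\m'(\zeta)\le\frac k2(2d+1)a-\frac k2(2d+5)a=-2ka .
\]

\emph{Large masses.} For $z\in\Z^d$ let $H_z=\m''(\rho z+B_\rho)$. These variables are i.i.d.\ and nonnegative. By \eqref{eq:Ros},
\[
\|H_0\|_q\le C\big(\rho^da^{1-q}+\rho^{d/q}\big)\le Ca\big(\rho^{d-q\gamma}+\rho^{d/q-\gamma}\big),
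\]
and by Markov's inequality, $\int_0^\infty\Pb(H_0>t)^{1/d}dt\le\frac q{q-d}\|H_0\|_q$. Hence by \eqref{eq:martinbound}, the greedy constant of the masses $(H_z)$ is less than $3^{-d}a$ once $\rho\ge\rho_0$, where $\rho_0$ does not depend on $a$. The $z$ such that $\zeta$ meets $\rho z+B_\rho$ form an animal that contains $0$ and has at most $3^dk$ vertices. So almost surely $\m''(\zeta)\le ka$ for all sufficiently large $\zeta$.

Adding the two bounds gives $\m(\zeta)\le-ka\le-a(2\rho+1)^{-d}\#\zeta$. This contradicts $N=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
We construct $Z_x\ge0$, with $\|Z_x\|_q\le12\beta^2$, such that for every $z\in\mathcal B$ there is a chain from $x$ to $z$
\begin{equation}\label{eq:half}
\text{inside }\Dia(x,y)\cap\{v:\ps{v-z}e<0\},\quad\text{with cost at most }\kappa\ps{z-x}e+\kappa LZ_x .
\end{equation}
This suffices. Exchanging $x$ and $y$ gives a variable $Z_y$, and we set $Z=Z_x+Z_y$. The first claim follows by using the center of $\mathcal B$ as endpoint on both sides. For \eqref{eq:insert}, use a vertex of $\xi$ that minimizes $\ps\cdot e$ on the side of $x$, and one that maximizes it on the side of $y$. The two chains and $\xi$ are then disjoint, and together they form a chain from $x$ to $y$ with the required cost.

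\emph{The route.} Let $\tau\in(0,\beta/2]$ and an integer $m\ge4$ be chosen below. Put $r_j=2^{-j}\tau L$. Given $z\in\mathcal B$, let $z_j$ be a point of the grid $\frac{r_j}{100d}\Z^d$ nearest to $z-r_je$. Then $|z_j-z+r_je|\le r_j/100$, and $z_j$ is within distance $2\beta L$ of the center of $\mathcal B$. Let $x'=x+Le/4$.

We go from $x$ to $x'$ in $m$ equal steps, and from $x'$ to $z_0$ in $m$ equal steps. These are the \emph{long} steps, and their lengths lie in $[L/(5m),L/(3m)]$. We continue with the \emph{short} steps $(z_j,z_{j+1})$, $0\le j<k$, whose lengths are at most $r_j$. For each step $(u,v)$ we take a chain in $\Dia(u,v)$ with cost at most $T(u,v)$. We finish with the empty chain from $z_k$ to $z$, where $k$ is so large that its cost is at most $\beta^2\kappa L$.

Every step makes an angle less than $\pi/4$ with $e$, and $\ps{z_k-z}e<0$. The diamonds of the steps are therefore disjoint and contained in $\{v:\ps{v-z}e<0\}$. They are also contained in the convex set $\Dia(x,y)$. The first $m$ steps lie on its axis. The others have length at most $L/12$, and their endpoints are at distance at least $L/6$ from its complement.

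\emph{Short steps.} As $z$ ranges over $\mathcal B$, the pair $(z_j,z_{j+1})$ takes at most $C(L/r_j)^d$ values. Here and in the rest of this proof, $C$ depends only on $d$ and $q$. Let $Y_1=\sum_{j\ge0}\max_zT(z_j,z_{j+1})$. If $\eps\le(1-\gamma)/2$, then \eqref{eq:IH} gives
\[
\|Y_1\|_q\le C\kappa L\sum_{j\ge0}(r_j/L)^{1-\eps-d/q}\le C\tau^{1-\gamma}\kappa L .
\]

\emph{Long steps.} The component of $z_0-x'$ along $e$ is at least $L/5$, and its orthogonal component has norm at most $2\beta L$. So the total length of the long steps is at most $\ps{z-x}e+10\beta^2L$, and also at most $L$. By \eqref{eq:IH}, a long step $(u,v)$ satisfies $\|T(u,v)\|_q\le(5m)^\eps\kappa|u-v|$. Hence the sum $\Sigma(z_0)$ of the $2m$ corresponding variables satisfies
\[
\E\Sigma(z_0)\le\kappa\ps{z-x}e+\kappa L\big(10\beta^2+(5m)^\eps-1\big).
\]
These variables are independent, and $z_0$ takes at most $C\tau^{-d}$ values. If $(5m)^\eps\le2$, then by \eqref{eq:MZ} the variable $Y_2=\max_{z_0}|\Sigma(z_0)-\E\Sigma(z_0)|$ satisfies
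\[
\|Y_2\|_q\le C\tau^{-d/q}m^{-1/2}\kappa L .
\]

Thus \eqref{eq:half} holds with $Z_x=11\beta^2+\big((5m)^\eps-1\big)+(Y_1+Y_2)/(\kappa L)$. Choosing first $\tau$ small, then $m$ large, then $\eps_1$ small gives $\|Z_x\|_q\le12\beta^2$.
\end{proof}

\section{Mass and size of critical animals}\label{sec:critical}

\subsection{Proof of Theorem~\ref{thm:main}}

The next lemma turns chains into animals, whatever the negative tail.

\begin{Lemma}\label{lem:fill}
Let $J=\lceil(\log n)^{d+1}\rceil$ and $h=\lceil(d+1)\log n\rceil$. With probability tending to $1$ as $n\to\infty$, every nonempty chain whose animals lie in $[h,n-1-h]^d$ is contained in an animal $\zeta\subseteq B_n$ such that $-\m(\zeta)$ is at most the cost of the chain.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, we may assume $\eps<1$. Then almost surely $\m(v)\le|v|^{1-\eps/2}$ for all but finitely many $v$ with nonnegative coordinates. By the second Borel--Cantelli lemma, Assumption~\ref{ass:mom} holds with $q=d/(1-\eps/2)$.

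Conversely, assume (i). Keep $\beta$ and $\eps_0$ from the proof of Proposition~\ref{prop:chains}, and put $\eps=\eps_0/2$. We claim that for all large $R$,
\begin{equation}\label{eq:median}
\Pb(G_R>R^{1-\eps})<1/2 .
\end{equation}
Suppose that this fails for infinitely many $R$. For such an $R$, let $L=\lceil dR/\beta\rceil$ and $n=L^4$, and take $J$ as in Lemma~\ref{lem:fill}. Let $x_0,\dots,x_k$ be a self-avoiding path of the grid $L\Z^d$ that visits all its points in $[L,n-L]^d$. Then $k\ge L^6/2$.

Fix $i$. The ball of radius $\beta L$ centered at the midpoint of $[x_{i-1},x_i]$ contains a translate of $B_R$. With probability $1-o(1)$ all the masses in this translate are at most $R^\gamma$, and $JR^\gamma\le R^{1-\eps}$ for large $R$. So with probability at least $1/3$, the ball contains an animal with at least $J$ vertices and mass at least $R^{1-\eps}$. Set
\[
U_i=\max\big(T^*(x_{i-1},x_i),\,-R^{1-\eps}\big).
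\]
By Proposition~\ref{prop:chains}, Lemma~\ref{lem:insert} applies with exponent $\eps_0$ and $\kappa=CJ^2L^{-\eps_0}$. For large $R$ it yields
\[
\E U_i\le CJ^2L^{1-\eps_0}-\tfrac13R^{1-\eps}\le-2 .
\]
The $U_i$ are independent and $|U_i|\le JL$. By Chebyshev's inequality, $\sum_iU_i\le-k$ with probability at least $1-J^2L^2/k=1-o(1)$. Concatenating the corresponding chains and applying Lemma~\ref{lem:fill}, we find that $G_n\ge k\ge n^{3/2}/2$ with probability $1-o(1)$. This contradicts \eqref{eq:hammond} and proves \eqref{eq:median}.

The box $B_{jn}$ contains $j^d$ disjoint translates of $B_n$. Applying \eqref{eq:median} with $R=jn$ gives, for all large $n$ and all integers $j\ge1$,
\[
\Pb\big(G_n>(jn)^{1-\eps}\big)\le j^{-d}.
\]
Since $d/(1-\eps)>2$, this implies $\|G_n\|_2\le Cn^{1-\eps}$. Now take $n=2^j$. The Borel--Cantelli lemma and the monotonicity of $G_n$ show that almost surely $G_n=O((n\log n)^{1-\eps})$. Decreasing $\eps$ gives (ii).
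\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Call a vertex \emph{black} if its mass is less than $-K$, and \emph{white} otherwise. Two vertices are $*$-adjacent if their $|\cdot|_\infty$-distance is $1$. For $K$ large, counting $*$-connected sets shows that the black $*$-cluster of a given vertex has at least $h$ vertices with probability at most $e^{-h}$. So with probability tending to $1$, all black $*$-clusters that meet $B_n$ have fewer than $h$ vertices. We work on this event.

The exterior boundary of a finite $*$-connected set $\mathcal C$ consists of the vertices that are $*$-adjacent to $\mathcal C$ and joined to infinity by a lattice path avoiding $\mathcal C$. By \cite[Lemma 2.23]{Kes}, it is connected in $\Z^d$. If $\mathcal C$ is a black $*$-cluster, its exterior boundary is white.

Let $\xi,\xi'$ be consecutive animals of the chain, and let $\pi$ be a shortest lattice path from $\xi$ to $\xi'$, starting at $u\in\xi$. It has at most $2\sqrt d\,\dist(\xi,\xi')$ vertices. For large $n$, the bound $\#\xi\ge J$ provides $w\in\xi$ with $|w-u|_1>2dh$. This vertex is at $|\cdot|_\infty$-distance more than $h$ from $\pi$. Indeed, if $v\in\pi$ and $|w-v|_1\le dh$, then $|v-u|_1\le dh$ by minimality of $\pi$, which is impossible. Choose $w'\in\xi'$ in the same way.

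Consider a path from $w$ to $w'$ in $\xi\cup\pi\cup\xi'$. If it visits a black vertex $v\in\pi$, then it meets the exterior boundary of the cluster of $v$ just before its first visit to that cluster, and just after its last visit. Replace the portion in between by a path in the exterior boundary. This adds only white vertices, so after finitely many replacements no black vertex of $\pi$ is left on the path.

We have linked $\xi$ to $\xi'$ by white vertices within $|\cdot|_\infty$-distance $h$ of $\pi$. There are at most $2\sqrt d\,(2h+1)^d\dist(\xi,\xi')$ such vertices, and this is at most $J\dist(\xi,\xi')/K$ for large $n$. Doing this for all consecutive pairs gives $\zeta$, since each added vertex has mass at least $-K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}\label{sec:size}

Fix $b>0$ with $\Pb(\m(0)>b)>0$. The function $\psi(x)=\E[(\m(0)-x)^+]$ is convex and nonincreasing, and $\psi(b)>0$.

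To \emph{raise} a mass at rate $s\in[0,1]$ means to replace it, with probability $s$, by its maximum with an independent copy. To \emph{lower} it means to do the same with the minimum. This is done independently at different vertices. Raising a mass of value $x$ increases it by $s\psi(x)$ on average. If $F$ is the distribution function of $\m(0)$ and $\phi(x)=F(x)+F(x-)-1$, the raised and lowered masses have densities $1+s\phi$ and $1-s\phi$ with respect to the original law. Note that $|\phi|\le1$ and $\E\phi(\m(0))=0$.

\begin{Lemma}\label{lem:size}
For all $n\ge1$, $w\ge0$ and $0<t\le n^{d/2}$,
\[
\E V_n(w)\le C\,\frac{n^{d/2}}t\Big(w+e^{t^2/2}\|G_n\|_2\Big).
\]
\end{Lemma}

With $w=0$ and $t=1$, this lemma and Theorem~\ref{thm:main} give $\E V_n(0)\le Cn^{1+d/2-\eps}$. Since $V_n(0)$ is nondecreasing in $n$, Markov's inequality and the Borel--Cantelli lemma along powers of $2$ give Theorem~\ref{thm:size}, with $\eps/2$ in place of $\eps$.

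\begin{proof}[Proof of Lemma~\ref{lem:size}]
Raise the masses in $B_n$ at rate $s=tn^{-d/2}$, and let $\widetilde G_n$ be the new value of $G_n$. By the Cauchy--Schwarz inequality,
\[
\E\widetilde G_n\le(1+s^2)^{n^d/2}\|G_n\|_2\le e^{t^2/2}\|G_n\|_2 .
\]
Let $\xi$ realize $V_n(w)$ for the original masses. If $\#\xi>G_n/b$, the average mass in $\xi$ is less than $b$, and Jensen's inequality gives $\sum_{v\in\xi}\psi(\m(v))\ge\psi(b)\#\xi$. In all cases, therefore,
\[
\E[\widetilde G_n\mid\m]\ge\m(\xi)+s\sum_{v\in\xi}\psi(\m(v))\ge-w+s\psi(b)\big(\#\xi-G_n/b\big).
\]
Take expectations and compare the two bounds.
\end{proof}

\section{The limit function and the lower bound on the density}\label{sec:shape}

When the masses are bounded below, gaps can be filled by shortest paths.

\begin{Lemma}\label{lem:route}
Suppose that Assumptions~\ref{ass:crit} and~\ref{ass:mom} hold and that $\m(0)\ge-K$ for some $K\ge1$. There exists $C_2<\infty$ with the following property. Let $r\ge1$, and let $x_0,\dots,x_k\in\R^d$ be such that $|x_i-x_{i-1}|=r$ and the diamonds $\Dia(x_{i-1},x_i)$ are disjoint. With probability at least $1/2$, there is an animal $\zeta$ that contains all the $\lfloor x_i\rfloor$, lies within distance $C_2r$ of these points, and satisfies
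\[
\#\zeta\le C_2kr^d\qquad\text{and}\qquad\m(\zeta)\ge-C_2kr^{1-\eps_0}.
\]
\end{Lemma}

\begin{proof}
Take $J=K\sqrt d$. For each $i$, choose an optimal chain in $\Dia(x_{i-1},x_i)$, and link $\lfloor x_{i-1}\rfloor$, its successive animals and $\lfloor x_i\rfloor$ by shortest lattice paths. A gap of length $\ell$ requires at most $\sqrt d\,\ell$ new vertices, plus a bounded number for the first and last gaps. The union $\zeta$ thus satisfies $\m(\zeta)\ge-\sum_i(T(x_{i-1},x_i)+C)$. Proposition~\ref{prop:chains} and Markov's inequality give the bound on the mass. The other properties hold by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Since $\A$ is even and concave, it is maximal at $0$. Since it is nonnegative, we may assume that $u\ne0$ is small. Define $r\ge1$ by $2C_2r^{d-1}|u|=1$, where $C_2$ is the constant of Lemma~\ref{lem:route} for the critical masses $\m(v)-\A(0)$. Apply that lemma to the points $x_i=iru/|u|$, $0\le i\le k$, and put $L=kr/|u|=2C_2kr^d$. With probability at least $1/2$, some animal $\zeta$ contains $0$ and $\lfloor Lu\rfloor$, has at most $L/2$ vertices, and satisfies
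\begin{equation}\label{eq:shape1}
\m(\zeta)-\A(0)\#\zeta\ge-C_2L|u|r^{-\eps_0}.
\end{equation}
Fix $\eta\in(0,1/2)$ and let $\ell=\eta+\#\zeta/L$. For large $k$, $\ell\in[|u|_1+\eta/2,1]$. By \eqref{eq:verges} and concavity, as $k\to\infty$,
\[
\frac{\m(\zeta)}L\le\ell\,\A(u/\ell)+o(1)\le\A(u)-(1-\ell)\A(0)+o(1).
\]
Comparing with \eqref{eq:shape1} and letting $\eta\to0$ gives $\A(0)-\A(u)\le C_2|u|r^{-\eps_0}=C|u|^{1+\eps_0/(d-1)}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:density}]
Let $r=\lceil(4C_2/\delta)^{1/\eps_0}\rceil$. Apply Lemma~\ref{lem:route} to a self-avoiding path of the grid $r\Z^d$ that visits all its points in $[C_2r,n-1-C_2r]^d$, so that $k\sim(n/r)^d$. The disjoint open cubes of side $r$ centered at the $x_i$ each contain at least $r/2$ vertices of $\zeta$. So with probability at least $1/2$,
\[
G_n^\delta\ge k\big(\delta r/2-C_2r^{1-\eps_0}\big)\ge k\delta r/4 .
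\]
Letting $n\to\infty$ gives $g(\delta)\ge\delta r^{1-d}/4$.
\end{proof}

\section{Continuity of the density}\label{sec:density}

We work under the hypotheses of Theorem~\ref{thm:density}, with $\m(0)\ge-K$, and keep the notation $b,\psi,\phi$ of Section~\ref{sec:size}. By convexity, $g(\delta)/\delta$ decreases to a limit $\theta\ge0$ as $\delta\downarrow0$. We must show that $\theta=0$.

\subsection{Dimension two}

Let $r\ge3$ and $\delta=1/r$. Let $n$ be a multiple of $r$ and let $\Gamma$ realize $G_n^\delta$. Tile $B_n$ by squares $Q$ of side $r$. Let $\partial Q$ be the ring formed by the at most $4r$ outermost vertices of $Q$, and $Q'=Q\setminus\partial Q$.

If $\Gamma$ meets $\partial Q$, then $(\Gamma\setminus Q')\cup\partial Q$ is an animal. By optimality of $\Gamma$,
\[
\m(\Gamma\cap Q')+\delta\,\#(\Gamma\cap Q')\ge-4Kr .
\]
So $(\Gamma\cap Q')\cup\partial Q$ is an animal in $Q$ that contains $\Gamma\cap Q$ and has mass at least $-(8K+1)r$. If $\Gamma$ does not meet $\partial Q$, then $\Gamma\cap Q$ is empty or equal to $\Gamma$, and is itself such an animal. Hence $\E\#\Gamma\le(n/r)^2\,\E V_r((8K+1)r)$.

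Let $n\to\infty$. By \eqref{eq:sandwich}, Fatou's lemma, Lemma~\ref{lem:size} and Theorem~\ref{thm:main}, for all $t\in(0,r]$,
\[
\theta\le\frac{g(\delta)}\delta\le\frac Ct\big(1+e^{t^2/2}r^{-\eps}\big).
\]
Letting $r\to\infty$ and then $t\to\infty$ gives $\theta=0$.

\subsection{Dimension three and higher}

Let $d\ge3$ and suppose that $\theta>0$. Here $n$ tends to infinity along powers of $2$. For $r\le n$ a power of $2$, an \emph{$r$-cube} is a set $rz+B_r\subseteq B_n$ with $z\in\Z^d$. Recall that $\E G_n=o(n^d)$.

\paragraph{A dense critical animal.} Let $\Gamma$ realize $G_n^{\delta_n}$, where $\delta_n\to0$ slowly enough. By \eqref{eq:sandwich}, $\#\Gamma\ge\theta n^d/2$ with probability tending to $1$. Moreover
\begin{equation}\label{eq:Gamma}
-\delta_nn^d\le\m(\Gamma)\le G_n .
\end{equation}
For $D\subseteq\Gamma$, let $D^\circ=\{v\in D:\m(v)\le b\}$. Since $\m(\Gamma)\ge b\,\#\Gamma-(b+K)\#\Gamma^\circ$, there is $\theta_1>0$ such that $\#\Gamma^\circ\ge\theta_1n^d$ with probability tending to $1$. When this fails we redefine $\Gamma=\emptyset$, which preserves \eqref{eq:Gamma}.

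\paragraph{Pieces.} Let $\alpha=5/4$, so that $1<\alpha\le d/2-1/4$. The \emph{content} $\mathcal H(Y)$ of $Y\subseteq B_n$ is the minimum of $\sum_jr_j^{d-\alpha}$ over all covers of $Y$ by disjoint cubes, the $j$-th being an $r_j$-cube. It is monotone and subadditive, it equals $1$ on singletons, and $\mathcal H(Y)\ge n^{-\alpha}\#Y$.

Fix $M\ge1$. No constant below depends on $M$. Cut $\Gamma$ according to the property $\mathcal H(D^\circ)\ge M$, and merge the leftover with an adjacent piece. For large $n$, this partitions $\Gamma$ into animals $D_1,\dots,D_k$ with
\[
M\le\mathcal H(D_i^\circ)\le(2d+2)M .
\]
In particular,
\begin{equation}\label{eq:spread}
\text{each $D_i$ meets at least $Mr^{\alpha-d}$ of the $r$-cubes, for every $r$.}
\end{equation}
Fix an optimal cover of each $D_i^\circ$. Let $\Gamma_r$ be the set of vertices of $\Gamma^\circ$ that are covered by an $r$-cube in the cover of their own piece. It is empty unless $r^{d-\alpha}\le(2d+2)M$.

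The three lemmas below state that the pieces are cheap to reconnect, that they are thin, and that two critical animals repel each other.

\begin{Lemma}\label{lem:connect}
For every $I\subseteq\{1,\dots,k\}$, the set $\bigcup_{i\in I}D_i$ can be made into an animal by adding at most $Cn^d/M$ vertices of $B_n$.
\end{Lemma}

\begin{Lemma}\label{lem:thin}
For every $r$, $\ \limsup_n n^{-d}\,\E\#\Gamma_r\le Cr^{-1/12}$.
\end{Lemma}

\begin{Lemma}\label{lem:repulsion}
Fix a power of two $R$, and let $\Con(\xi_1,\xi_2)$ be the number of $R$-cubes that meet both $\xi_1$ and $\xi_2$. There exists $\lambda=\lambda(R)>0$ such that
\[
H(\xi_1,\xi_2)=\m(\xi_1)+\m(\xi_2)-\frac b2\,\#(\xi_1\cap\xi_2)+\lambda\Con(\xi_1,\xi_2)
\]
satisfies $\E\max H\le o(n^d)$, where the maximum is over all pairs of animals in $B_n$.
\end{Lemma}

\begin{proof}[End of the proof of Theorem~\ref{thm:density}]
By Lemma~\ref{lem:thin}, there is $r_0$, independent of $M$, such that
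\[
\sum_{r\le r_0}\E\#\Gamma_r\ge\big(\theta_1/2-o(1)\big)n^d .
\]
A piece contributes at most $(2d+2)Mr_0^\alpha$ vertices to $\bigcup_{r\le r_0}\Gamma_r$. So $\E k\ge(\theta_2-o(1))n^d/M$, where $\theta_2>0$ does not depend on $M$.

Fix $R$ with $\theta_2R^\alpha\ge2$. By \eqref{eq:spread}, the expected number of pairs formed by a piece and an $R$-cube that it meets is at least $(2-o(1))(n/R)^d$. There are $(n/R)^d$ such cubes, and each meets at most $R^d$ pieces. Hence the expected number of $R$-cubes that meet at least two pieces is at least $(1-o(1))n^dR^{-2d}$.

Give each piece one of two colors, independently and uniformly. Using Lemma~\ref{lem:connect}, complete the two color classes into animals $\xi_1,\xi_2$. Then $\#(\xi_1\cap\xi_2)\le Cn^d/M$ and $\m(\xi_1)+\m(\xi_2)\ge\m(\Gamma)-Cn^d/M$. By \eqref{eq:Gamma},
\[
\E H(\xi_1,\xi_2)\ge\Big(\frac{\lambda}{2R^{2d}}-\frac CM-o(1)\Big)n^d .
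\]
As $R$ and $\lambda$ do not depend on $M$, this contradicts Lemma~\ref{lem:repulsion} for large $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Group the pieces $D_i$, $i\in I$, into \emph{$r$-classes}, using the equivalence relation generated by meeting a common $r$-cube. Distinct $r$-classes meet disjoint sets of $r$-cubes. By \eqref{eq:spread}, there are at most $n^dr^{-\alpha}/M$ of them. The $1$-classes are the pieces themselves, and there is at most one $n$-class. Once every $r$-class is connected, we can connect every $2r$-class by adding at most $n^dr^{-\alpha}/M$ paths, each with at most $2dr$ vertices. Since $\alpha>1$, the sum of $2dr^{1-\alpha}n^d/M$ over the powers of two $r$ is at most $Cn^d/M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
The cover of a piece contains at most $\ell=(2d+2)Mr^{\alpha-d}$ cubes of side $r$. We may assume that $\ell\ge1$. Put
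\[
t=r^{-1/12},\qquad s=tr^{-d/2},\qquad p=\frac t{2\ell}.
\]
Independently of everything else, give the $r$-cubes i.i.d.\ signs $+$, $-$, $0$, with probabilities $p$, $p$, $1-2p$. Raise the masses at rate $s$ in the $+$ cubes, and lower them at rate $s$ in the $-$ cubes. Let $\widetilde G_n$ be the new value of $G_n$. We bound its expectation from both sides.

\emph{Upper bound.} The perturbed cubes are independent. The masses in one cube $Q$ have density $1+2p(f-1)$ with respect to their original law, where
\[
f=\frac12\prod_{v\in Q}\big(1+s\phi(\m(v))\big)+\frac12\prod_{v\in Q}\big(1-s\phi(\m(v))\big).
\]
We have $\E f=1$. With $\sigma=\E[\phi(\m(0))^2]\le1$, and since $s^2r^d\le1$,
\[
\E f^2=\frac{(1+s^2\sigma)^{r^d}+(1-s^2\sigma)^{r^d}}2\le\cosh(s^2r^d)\le1+s^4r^{2d}.
\]
The variable $G_n$ is $1$-Lipschitz in each mass. By the Efron--Stein inequality, whatever the masses outside $Q$, its variance with respect to the original masses in $Q$ is at most $Cr^d$. By the Cauchy--Schwarz inequality, perturbing $Q$ changes the expectation by at most $2p\cdot s^2r^d\cdot Cr^{d/2}$. Perturbing the cubes one at a time, we get
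\begin{equation}\label{eq:upper}
\E\widetilde G_n\le\E G_n+Cps^2r^{d/2}n^d .
\end{equation}

\emph{Lower bound.} Let $I$ be the set of $i$ such that some $r$-cube in the cover of $D_i^\circ$ has sign $+$. Lemma~\ref{lem:connect}, applied to the complement of $I$, gives $\sum_{i\notin I}\m(D_i)\le G_n+Cn^d/M$. Hence
\[
\sum_{i\in I}\m(D_i)\ge\m(\Gamma)-G_n-Cn^d/M .
\]
We now compute the effect of the perturbation on this sum, conditionally on the original masses. A vertex of $\Gamma_r$ lies in a $+$ cube with probability $p$. In that case its piece belongs to $I$, and its mass increases by at least $s\psi(b)$ on average. A vertex $v\in D_i$ contributes a loss only if its own cube has sign $-$ and another cube, in the cover of $D_i^\circ$, has sign $+$. This has probability at most $p^2\ell$, and the average loss is then at most $s(\m(v)+K)$.

The perturbed masses are still at least $-K$. So Lemma~\ref{lem:connect}, applied to $I$, and \eqref{eq:Gamma} yield
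\begin{equation}\label{eq:lower}
\E\widetilde G_n\ge ps\,\psi(b)\,\E\#\Gamma_r-Cp^2\ell s\,n^d-Cn^d/M-o(n^d).
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower}, and dividing by $ps\,n^d$, we obtain
\[
\limsup_n\frac{\E\#\Gamma_r}{n^d}\le C\Big(sr^{d/2}+p\ell+\frac1{Mps}\Big)\le C\big(t+t^{-2}r^{\alpha-d/2}\big)\le Cr^{-1/12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repulsion}]
Let $\lambda>0$ be arbitrary for now. Let $(\xi_1,\xi_2)$ maximize $H$, with ties broken by a deterministic rule, and let $H^*$ be the maximum. Fix an integer $m$ with $bm/2>(K+b/2)dR$.

For an $R$-cube $Q$, let $\widehat Q$ be the set of vertices of $B_n$ within $|\cdot|_\infty$-distance $m$ of $Q$. Let $E_Q$ be the event that $\xi_1\cap\xi_2$ meets $\widehat Q$. Let $F_Q$ be the event that $\#\xi_1\ge m$ and that both $\xi_1$ and $\xi_2$ meet $Q$. We claim that
\begin{equation}\label{eq:finiteenergy}
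\Pb(F_Q)\le C_R\,\Pb(E_Q),
\end{equation}
where $C_R$ does not depend on $n$ or $\lambda$.

Let $(Y_v)$ be i.i.d., independent of the masses, with the law of $\m(0)$ conditioned on $\m(0)>b$. For $U\subseteq\widehat Q$, let $\m^U$ be obtained by replacing $\m(v)$ with $\max(\m(v),Y_v)$ for all $v\in U$. Its law has a density at most $(1+1/\Pb(\m(0)>b))^{\#U}$ with respect to the law of $\m$.

On $F_Q\setminus E_Q$, choose an animal $U\subseteq\xi_1$ that has $m$ vertices and meets $Q$. Then $U\subseteq\widehat Q$ and $U\cap\xi_2=\emptyset$. Let $\Delta=\m^U(U)-\m(U)$, and let $\pi\subseteq Q$ be a path with at most $dR$ vertices from $\xi_2$ to $U$. For the masses $\m^U$, every pair of animals with no common vertex in $\widehat Q$ has value at most $H^*+\Delta$. On the other hand, the pair $(\xi_1,\,\xi_2\cup\pi\cup U)$ has value at least
\[
H^*+\Delta+\frac b2\,m-\Big(K+\frac b2\Big)dR>H^*+\Delta .
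\]
So $E_Q$ occurs for $\m^U$. Summing over the boundedly many possible sets $U$ proves \eqref{eq:finiteenergy}.

Each vertex lies in boundedly many sets $\widehat Q$, and $\Con(\xi_1,\xi_2)\le m+\sum_Q\ind_{F_Q}$. Summing \eqref{eq:finiteenergy} over $Q$ therefore gives
\[
\E\Con(\xi_1,\xi_2)\le m+C_R'\,\E\#(\xi_1\cap\xi_2),
\]
with $C_R'$ independent of $n$ and $\lambda$. The choice $\lambda=b/(2C_R')$ yields $\E H^*\le2\E G_n+\lambda m=o(n^d)$.
\end{proof}

\end{document}
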